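\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\T{\mathbb T}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\L{\mathcal L}
\def\B{\mathcal B}
\def\A{\mathcal A}
\def\eps{\varepsilon}
\def\1{\mathbf 1}
\def\pf{\noindent{\bf Proof.} }

\begin{document}

\title{\Large \bf Non-Local Operators of Measurable Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $d\ge 1$ and $S\subset(0,2]$. We prove that the martingale problem for $\Delta^{\alpha(x)/2}$ on $\R^d$ has, for every Borel function $\alpha$ with values in $S$, at most one solution spending no time in Lebesgue null sets if and only if $S$ contains no strictly increasing sequence. Under this condition the same uniqueness holds for all operators $\sum_{s\in S}a_s(x)\Delta^{s/2}$ with non-negative measurable coefficients of bounded sum, any of which may vanish. It therefore holds for every stochastic differential equation with bounded measurable scalar coefficients driven by finitely many independent rotationally symmetric stable processes, Brownian motion included. A density condition on the sublevel sets of the order excludes all other solutions, and it can always be met by changing the coefficients on a null set. For a large class of discontinuous orders we construct the solution and show that it is a Feller process with a transition density. The main tool is an $L^1$-inequality for sums of Bessel operators, proved by lowering all the orders at once.
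\end{abstract}

\section{Introduction}

Fix an integer $d\ge1$. For $0<s<2$, the fractional Laplacian
$$
\Delta^{s/2}f(x)=\A(d,-s)\ {\rm p.v.}\int_{\R^d}\big(f(x+z)-f(x)\big)\frac{dz}{|z|^{d+s}}
$$
is normalized to have symbol $-|\xi|^s$. For $s=2$, $\Delta^{s/2}$ is the Laplacian. This operator generates the rotationally symmetric $s$-stable process, which is a Brownian motion when $s=2$. Let $S$ be a non-empty countable subset of $(0,2]$, and let $a_s$, $s\in S$, be non-negative Borel functions on $\R^d$ whose sum $\rho:=\sum_s a_s$ is bounded. We study the operator
\begin{equation}\label{e:L}
\L f(x)=\sum_{s\in S}a_s(x)\,\Delta^{s/2}f(x).
\end{equation}

Two models lead to $\L$. The first is the stochastic differential equation (SDE) with several sources of noise,
\begin{equation}\label{e:sde}
dX_t=\sum_{j=1}^n c_j(X_{t-})\,dY^j_t ,
\end{equation}
where $Y^1,\dots,Y^n$ are independent symmetric stable processes on $\R^d$ of indices $\alpha_j\in(0,2]$ and the $c_j$ are bounded real Borel functions. Its weak solutions are the solutions of the martingale problem for $\sum_j|c_j|^{\alpha_j}\Delta^{\alpha_j/2}$; see \cite{Ku}. The second is the stable-like operator $\Delta^{\alpha(x)/2}$ of Bass \cite{Ba}, whose order depends on the position. It corresponds to $a_s=\1_{\{\alpha=s\}}$.

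Chen and Wang \cite{CW} started from the equation
\begin{equation}\label{e:sde2}
dX_t=dY^1_t+c(X_{t-})\,dY^2_t
\end{equation}
with $\alpha_1>\alpha_2$. They asked whether its martingale problem can be solved when $c$ is not Lipschitz, and whether the solution has a transition density. They answered both questions, for a wider class of operators and with heat kernel bounds, by treating the second noise as a lower order perturbation of the first. That approach needs a leading term which dominates everywhere. It is not available when the rough coefficient multiplies the noise of larger index and may vanish, or when the order jumps across a measurable set. In these cases there is no constant coefficient operator to perturb, and no ball on which one can freeze the coefficients. We show that uniqueness nevertheless holds, and we determine exactly for which sets of orders it does.

A \emph{solution of the martingale problem} for $\L$ is a probability measure on the Skorokhod space ${\mathbb D}([0,\infty),\R^d)$ under which $f(X_t)-\int_0^t\L f(X_u)\,du$ is a martingale for every Schwartz function $f$. Here $X$ is the coordinate process. We call a solution \emph{non-sticky} if
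$$
\E\int_0^\infty \1_N(X_t)\,dt=0\qquad\hbox{for every Borel set $N$ of Lebesgue measure zero.}
$$
This is the natural class for measurable coefficients, because it does not change when the coefficients are altered on a null set. Some restriction is needed: Brownian motion and Brownian motion stopped at $0$ both solve the martingale problem for $\1_{\{x\ne0\}}\Delta$ on $\R$. Our main result is the following.

\begin{thm}\label{T:main}
For a non-empty set $S\subset(0,2]$, the following are equivalent.
\begin{description}
\item{\rm (a)} $S$ contains no strictly increasing infinite sequence.
\item{\rm (b)} For every Borel function $\alpha:\R^d\to S$ and every initial distribution, the martingale problem for $\Delta^{\alpha(x)/2}$ has at most one non-sticky solution.
\item{\rm (c)} Every Borel function $\alpha:\R^d\to S$ agrees a.e.\ with a Borel function $\widetilde\alpha:\R^d\to S$ such that, for every initial distribution, the martingale problem for $\Delta^{\widetilde\alpha(x)/2}$ has at most one solution.
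\end{description}
\end{thm}

Condition (a) says that every non-empty subset of $S$ has a largest element. Such sets are countable, and all finite sets qualify. The next three theorems contain Theorem \ref{T:main} and say more.

\begin{thm}\label{T:uniq}
Suppose that $S$ satisfies {\rm (a)}. Then, for every initial distribution, the martingale problem for the operator $\L$ in \eqref{e:L} has at most one non-sticky solution.

If $\inf\rho>0$, the same is true for $\L+\B$, where $\B$ is any linear map from Schwartz functions to bounded Borel functions such that
\begin{equation}\label{e:B}
\|\B f\|_\infty\le C\|(I-\Delta)^{\beta/2}f\|_\infty\qquad\hbox{for some } 0\le\beta<\inf S .
\end{equation}
\end{thm}

The first assertion assumes no continuity and no lower bound on any coefficient. Condition \eqref{e:B} holds for the perturbations $\mathcal S^b$ of \cite{CW} when their order is below $\inf S$, and for bounded measurable drifts when $\inf S>1$.

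\begin{thm}\label{T:non}
Let $0<s_1<s_2<\cdots<2$. There is a Borel function $\alpha:\R^d\to\{s_1,s_2,\dots\}$ with the following property. For every $x\in\R^d$ and every $\theta\in(0,1)$, the martingale problem for $\Delta^{\alpha(\cdot)/2}$ has a non-sticky solution starting from $x$ such that
$$
\E\int_0^\infty e^{-t}\1_{\{\alpha(X_t)=s_1\}}\,dt=\theta .
$$
\end{thm}

When $S$ satisfies (a) and $\rho(x)>0$, we define the \emph{order} of $\L$ at $x$ by
$$
\alpha(x):=\max\{s\in S:\ a_s(x)>0\}.
$$
A Borel set $Z$ is \emph{thick at $x$} if $\limsup_{r\to0}r^{-d}|Z\cap B(x,r)|>0$.

\begin{thm}\label{T:thick}
Suppose that $S$ satisfies {\rm (a)}, that $\rho>0$ everywhere, and that
\begin{equation}\label{e:thick}
\{y:\ \alpha(y)\le\alpha(x)\}\ \hbox{ is thick at $x$, for every } x\in\R^d .
\end{equation}
Then every solution of the martingale problem for $\L$ is non-sticky. Consequently there is at most one solution for each initial distribution.
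\end{thm}

By Lebesgue's density theorem, the thickness in \eqref{e:thick} can fail only on a null set of points $x$. Raising the order to $\max S$ on that set restores it.

We turn to existence. The next theorem allows the order to be discontinuous, and the coefficients to be merely measurable.

\begin{thm}\label{T:exist}
Suppose that $S$ is finite and $\inf\rho>0$. Assume that there is a closed null set $F$, possibly empty, with the following two properties.
\begin{description}
\item{\rm (H1)} For each $x\notin F$ there are $\sigma\in S$ and a neighborhood $U$ of $x$ such that $a_s=0$ on $U$ for all $s>\sigma$, and $\int_U a_\sigma^{-1}dy<\infty$.
\item{\rm (H2)} For each $x\in F$ there is $\sigma\in S$ such that $\{\alpha\le\sigma\}$ is thick at $x$, and $\sum_{s\ge\sigma}a_s$ is bounded below by a positive constant a.e.\ in a neighborhood of $x$.
\end{description}
Then for every $x\in\R^d$ the martingale problem for $\L$ has exactly one non-sticky solution $\P_x$ starting from $x$. These solutions form a conservative Feller process, and $\P_x(X_t\in\cdot)$ has a density for all $t>0$ and $x\in\R^d$. The resolvent maps bounded Borel functions to functions that are H\"older continuous with every exponent less than $1\wedge\min S$.
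\end{thm}

We record what these results give for the two models.

\begin{cor}\label{C:sde}
For each initial distribution, the SDE \eqref{e:sde} has at most one non-sticky weak solution, whatever the indices $\alpha_j$ and the bounded Borel coefficients $c_j$.

Consider in particular \eqref{e:sde2} with $\alpha_1<\alpha_2\le2$. Suppose that $Z=\{c=0\}$ is closed, is thick at each of its points and has null boundary, and that $|c|^{-\alpha_2}$ is locally integrable on $\R^d\setminus Z$. Then \eqref{e:sde2} has a unique weak solution from every starting point, and it is a Feller process with a transition density.
\end{cor}

For example, $c$ can be any bounded continuous function whose zero set is the closure of a Lipschitz open set. No modulus of continuity is required.

\begin{cor}\label{C:piece}
Let $D_1,\dots,D_n$ be disjoint open sets whose union has full measure, each thick at all of its boundary points. Let $\alpha$ be a Borel function with values in $\{\alpha_1,\dots,\alpha_n\}\subset(0,2]$ such that $\alpha=\alpha_j$ on $D_j$, and $\alpha(x)\ge\min\{\alpha_j:x\in\partial D_j\}$ for $x\notin\bigcup_jD_j$. Then the martingale problem for $\Delta^{\alpha(x)/2}$ is well-posed, and its solution is a Feller process with a transition density.
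\end{cor}

Uniqueness comes from the following inequality, in which no coefficients appear.

\begin{thm}\label{T:L1}
Let $S\subset[0,2]$ contain no strictly increasing sequence. Let $u_s\in L^1(\R^d)$, $s\in S$, satisfy $\sum_s\|u_s\|_1<\infty$ and $u_su_{s'}\ge0$ a.e.\ for all $s,s'\in S$. If the distribution $f=\sum_{s}(I-\Delta)^{s/2}u_s$ belongs to $L^1(\R^d)$, then
$$
\sum_{s\in S}\|u_s\|_1\le\|f\|_1 .
$$
\end{thm}

Only the sum is assumed to be integrable. The individual terms $(I-\Delta)^{s/2}u_s$ may be singular distributions, so Kato's inequality cannot be applied to them one by one. Instead we divide the equation by $(I-\Delta)^{\delta/2}$, where $\delta$ is the lowest positive order. This lowers all orders by $\delta$ and turns the lowest one into a killing term, which can be removed. The resulting induction on the set of orders is well founded exactly when (a) holds.

\begin{remark}\rm
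(i) Bass \cite{Ba} proved uniqueness for $\Delta^{\alpha(x)/2}$ under a Dini type condition on $\alpha$. The later results of Tang \cite{Ta} and Jin \cite{Jin}, and the heat kernel constructions of Knopova, Kulik and Schilling \cite{KKS}, also need a continuous order with a controlled modulus. For operators of fixed order with non-degenerate leading part, see \cite{Ko, BT, CZ, Ry}. In \cite{CW} the lower order coefficient is measurable and the leading one is constant. For a single noise on the line, degenerate measurable coefficients were treated by time change by Engelbert and Schmidt \cite{ES} and Zanzotto \cite{Za}. We know of no earlier uniqueness theorem that allows the order to switch on arbitrary measurable sets.

\smallskip
(ii) The coefficients in \eqref{e:sde} cannot be replaced by matrices. Nadirashvili \cite{Na} showed that uniqueness fails for uniformly elliptic diffusions with measurable coefficients when $d\ge3$. Some hypothesis is also needed for existence. By \cite{ES}, the martingale problem for $a\Delta$ on $\R$ has no solution if $a>0$ and $1/a$ is nowhere locally integrable. We do not claim that (H1) and (H2) are necessary, and we do not obtain two-sided estimates for the transition density.

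\smallskip
(iii) For a single positive order, Theorem \ref{T:L1} is the classical $L^1$-accretivity that follows from Kato's inequality; compare Brezis and Strauss \cite{BS}. The iteration in Section \ref{S:4} is modelled on the convex integration scheme of Modena and Sz\'ekelyhidi \cite{MS} for the transport equation. Lemma \ref{L:super} is an instance of the superposition principle, for which see \cite{Fi, RXZ}. Lemma \ref{L:creep} is an analytic relative of the results of Bogdan \cite{Bo} and Wu \cite{Wu} that a stable process enters a thick set by a jump. No estimate of Aleksandrov--Bakelman--Pucci type is used. Such estimates can fail for non-local operators \cite{JX}. \qed
\end{remark}

Section \ref{S:2} introduces bounded approximations of the Bessel operators. Theorems \ref{T:L1} and \ref{T:uniq} are proved in Section \ref{S:3}, and Theorem \ref{T:non} in Section \ref{S:4}. Section \ref{S:5} contains the proofs of Theorems \ref{T:thick} and \ref{T:main}. Theorem \ref{T:exist} and the corollaries are proved in Section \ref{S:6}.

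We write $\|\cdot\|$ for the norm of $L^1=L^1(\R^d)$ and for the total variation norm. An absolutely continuous measure is identified with its density, and a finite measure with the convolution operator it defines. The letter $C$ denotes a constant that may change from line to line.

\section{Preliminaries}\label{S:2}

Put $\Lambda^s=-\Delta^{s/2}$ for $0<s\le2$, and $J^s=(I-\Delta)^{s/2}$ for $s\in\R$. If $\sum_s\|u_s\|<\infty$, a sum such as $\sum_sJ^su_s$ denotes the tempered distribution with Fourier transform $\sum_s(1+|\xi|^2)^{s/2}\widehat u_s(\xi)$. All operator identities below are checked on Fourier transforms.

For $s>0$,
$$
J^{-s}=\frac1{\Gamma(s/2)}\int_0^\infty e^{-u}u^{s/2-1}e^{u\Delta}\,du
$$
is convolution with a probability density $G_s$. The corresponding estimate for the Gaussian kernel gives
\begin{equation}\label{e:mod}
\|G_s(\cdot+y)-G_s\|\le C|y|^\vartheta\qquad\hbox{for } 0<\vartheta<1\wedge s .
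\end{equation}
For $0<p<1$ and $r\ge0$ we have
$$
(1+r)^p-r^p=\frac{p}{\Gamma(1-p)}\int_0^\infty e^{-ru}(1-e^{-u})u^{-1-p}\,du .
$$
Hence
\begin{equation}\label{e:K}
J^s=\Lambda^s+K_s,\qquad 0<s\le2,
\end{equation}
where $K_s$ is a probability measure. It has a density if $s<2$, and $K_2=\delta_0$.

For $0<\eps<1$ and $s\in\R$, define
$$
M^s_\eps=(I-\eps\Delta)^{-s/2},\qquad J^s_\eps=J^sM^s_\eps .
$$
Then $J_\eps^sJ_\eps^{s'}=J_\eps^{s+s'}$. For $s\in[0,2]$, $M_\eps^s$ is a probability measure with second moment $ds\eps$. Therefore
\begin{equation}\label{e:approx}
\lim_{\eps\to0}\ \sup_{0\le s\le2}\|M^s_\eps f-f\|=0\qquad\hbox{for } f\in L^1 .
\end{equation}

\begin{lem}\label{L:Q}
Let $s\in[0,2]$.
\begin{description}
\item{\rm (i)} $J_\eps^{-s}$ is a probability measure.
\item{\rm (ii)} $J^s_\eps f=\eps^{-s/2}f-Q^s_\eps*f$, where $Q^s_\eps$ is a non-negative function with integral $\eps^{-s/2}-1$.
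\item{\rm (iii)} For each $r>0$, $Q^s_\eps$ is bounded on $\{|z|\ge r\}$ uniformly in $\eps$. If $0<s<2$, then
$$
\lim_{\eps\to0}Q_\eps^s(z)=\A(d,-s)|z|^{-d-s}-K_s(z)\qquad\hbox{for a.e. } z.
$$
\end{description}
\end{lem}

\pf The case $s=0$ is trivial. For $s\ne0$ we have
$$
J^s_\eps=\eps^{-s/2}\big(I-(1-\eps)M^2_\eps\big)^{s/2}.
$$
Expand the right side in a binomial series. For a negative exponent all coefficients are positive. For an exponent in $(0,1]$ all coefficients after the first are non-positive. The symbol of $J^s_\eps$ equals $1$ at the origin, and this gives (i) and (ii).

The expansion also shows that $Q^s_\eps$ is a mixture of centered Gaussian densities, so it is radial and non-increasing. For $\varphi\in C_c^\infty(\R^d\setminus\{0\})$, the integral $\int\varphi\, Q^s_\eps=-J^s_\eps\varphi(0)$ is bounded by $\|J^s\varphi\|_\infty$ and converges to $-J^s\varphi(0)$. Monotonicity turns the first fact into a pointwise bound. Together with \eqref{e:K}, it turns the second into the stated a.e.\ convergence. \qed

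\bigskip

Let $S\subset[0,2]$ be countable. An \emph{$S$-family} is a collection $u=(u_s)_{s\in S}$ of functions in $L^1$ with $\|u\|:=\sum_s\|u_s\|<\infty$. We write
$$
\bar u=\sum_su_s,\qquad Tu=\sum_sJ^su_s,\qquad T_\eps u=\sum_sJ^s_\eps u_s .
$$
The family is \emph{coherent} if $u_su_{s'}\ge0$ a.e.\ for all $s,s'$. In that case $\|u\|=\|\bar u\|$, and $u_s=b_s\bar u$ for some \emph{weights} $b=(b_s)$, that is, Borel functions $b_s\ge0$ with $\sum_sb_s=1$. Given weights $b$, set
$$
T^b_\eps w=\sum_sJ^s_\eps(b_sw),\qquad w\in L^1 .
$$

\begin{lem}\label{L:bdd}
For any weights $b$, the operator $T^b_\eps$ is a bijection of $L^1$, and its inverse is a positive contraction. Moreover, the following hold for every coherent family $v$.
\begin{description}
\item{\rm (i)} $\|v\|\le\|T_\eps v\|$.
\item{\rm (ii)} For each $g\in L^1$ there is a coherent family $v'$ with $T_\eps v'=g$ and $\|v'-v\|\le\|g-T_\eps v\|$.
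\item{\rm (iii)} $\displaystyle\int_{\{\bar v\le0\}}\sum_sQ^s_\eps*v_s^+\,dx\le\|T_\eps v\|$.
\end{description}
\end{lem}

\pf Let $c=\sum_s\eps^{-s/2}b_s$, so that $1\le c\le1/\eps$. By Lemma \ref{L:Q},
$$
T^b_\eps w=cw-\sum_sQ^s_\eps*(b_sw).
$$
The last sum is a positive operator applied to $w$, and its norm is at most $\int(c-1)|w|\le(1-\eps)\|cw\|$. A Neumann series shows that $T^b_\eps$ is bijective with positive inverse. Also $\|T^b_\eps w\|\ge\|cw\|-\int(c-1)|w|=\|w\|$.

Now let $b$ be weights for $v$. Then $T_\eps v=T^b_\eps\bar v$, which gives (i). For (ii), take $v'_s=b_s(T^b_\eps)^{-1}g$. For (iii), note that $v_s\1_{\{\bar v>0\}}=v_s^+$. Hence
$$
\int_{\{\bar v>0\}}T_\eps v\ \ge\ \sum_s\Big(\eps^{-s/2}\|v_s^+\|-\int_{\{\bar v>0\}}Q^s_\eps*v_s^+\Big)
=\sum_s\Big(\|v_s^+\|+\int_{\{\bar v\le0\}}Q^s_\eps*v_s^+\Big).
$$
\qed

\section{Reduction of order and uniqueness}\label{S:3}

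Let $S$ be a countable set with $0\in S\subset[0,2]$. We say that $S$ has \emph{property} (A) if the following holds: for every coherent $S$-family $u$ with $Tu\in L^1$ and every $\eta\in(0,1)$, there are $\eps\in(0,\eta)$ and a coherent $S$-family $v$ such that
$$
\|v-u\|\le\eta\qquad\hbox{and}\qquad T_\eps v=Tu .
$$
Mollifying each $u_s$ would destroy coherence, so the property is not automatic.

For any $S\subset[0,2]$ and $\delta\in S$, write
$$
S_\delta=\{s-\delta:\ s\in S,\ s\ge\delta\}.
$$
The next lemma is the inductive step. It approximates a family of positive orders and at the same time controls the sign of the approximation, even on the set where the family vanishes.

\begin{lem}\label{L:step}
Let $S\subset(0,2]$ be non-empty and countable, and suppose that $S_\delta$ has property {\rm (A)} for every $\delta\in S$. Let $u$ be a coherent $S$-family such that $W:=Tu$ is a finite signed measure. Let $h\in L^1$ satisfy $h\bar u\ge0$ a.e. Then for every $\eta\in(0,1)$ there are $\delta\in S$, $\eps\in(0,\eta)$ and a coherent $S$-family $v$ such that
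$$
\|v-u\|\le5\eta,\qquad \|T_\eps v-M^\delta_\eps W\|\le\eta,\qquad \int_{\{h\bar v<0\}}|h|\,dx\le3\eta .
$$
\end{lem}

\pf We make three choices, in this order. Take $\phi\in C_c^\infty(\R^d)$ with $\|\phi-h\|\le\eta$. Take $k\ge1$ with $\|h\|+\|J^2\phi\|\le k\eta$. Finally take $\delta\in S$ with
$$
\sum_{s<\delta}\|u_s\|\le\eta/k .
$$
The last choice is possible: if $S$ has a least element we use it, and otherwise the sum tends to $0$ as $\delta\downarrow\inf S$.

Define an $S_\delta$-family $u'$ by
$$
u'_0=u_\delta+h/k,\qquad u'_{s-\delta}=u_s\quad\hbox{for } s>\delta .
$$
It is coherent because $h\bar u\ge0$. Applying $J^{-\delta}$ to the equation $Tu=W$, we find
$$
Tu'=J^{-\delta}W+\frac hk-\sum_{s<\delta}J^{s-\delta}u_s .
$$
This function is in $L^1$, and it is within distance $2\eta/k$ of $g:=J^{-\delta}W+\phi/k$. We apply property (A) of $S_\delta$ with $\eta/k$ in place of $\eta$, and then Lemma \ref{L:bdd}(ii). This gives $\eps\in(0,\eta)$ and a coherent $S_\delta$-family $v'$ with
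\begin{equation}\label{e:vprime}
T_\eps v'=g,\qquad\|v'-u'\|\le3\eta/k .
\end{equation}

Let $v_s=v'_{s-\delta}$ for $s\ge\delta$, and $v_s=0$ for $s<\delta$. Then $v$ is coherent, and
$$
\|v-u\|\le\frac{3\eta}k+\frac{\|h\|}k+\frac\eta k\le5\eta .
$$
Next,
$$
T_\eps v=J^\delta_\eps g=M^\delta_\eps W+k^{-1}M^\delta_\eps J^{\delta-2}J^2\phi ,
$$
and the last term has norm at most $\eta$. Finally, where $h\neq 0$, the function $\bar u'$ has the sign of $h$ and $|\bar u'|\ge|h|/k$. So $|h|\le k|\bar v-\bar u'|$ on $\{h\bar v<0\}$. Since $\bar v=\bar v'$, the third estimate follows from \eqref{e:vprime}. \qed

\begin{prp}\label{P:A}
If $0\in S\subset[0,2]$ and $S$ contains no strictly increasing sequence, then $S$ has property {\rm (A)}.
\end{prp}

\pf Suppose not. The set of $\sigma\in S$ for which $S_\sigma$ fails to have property (A) contains $0$, so it has a largest element $\sigma$. Replace $S$ by $S_\sigma$. We may then assume that $S$ fails to have property (A), while $S_\delta$ has it for every $\delta\in S^+:=S\setminus\{0\}$. The set $\{0\}$ has property (A), with $v=u$, so $S^+$ is not empty.

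Let $u$ be a coherent $S$-family with $Tu\in L^1$. Apply Lemma \ref{L:step} to the family $(u_s)_{s\in S^+}$, with $W=Tu-u_0\in L^1$ and $h=u_0$. Let $\eps$ and $(v_s)_{s\in S^+}$ be the result, and let $\bar v=\sum_{s\in S^+}v_s$. Put
$$
v_0=u_0\1_{\{u_0\bar v\ge0\}} .
$$
The $S$-family $v$ is coherent, and $\|v_0-u_0\|\le3\eta$. Hence
$$
\|v-u\|\le8\eta,\qquad\|T_\eps v-Tu\|\le4\eta+\sup_{0\le\delta\le2}\|M^\delta_\eps W-W\| .
$$
By \eqref{e:approx}, both bounds tend to $0$ with $\eta$. Lemma \ref{L:bdd}(ii) now shows that $S$ has property (A), a contradiction. \qed

\bigskip

\noindent{\bf Proof of Theorem \ref{T:L1}.} If $0\notin S$, add it to $S$ and put $u_0=0$. With $v$ as in property (A), Lemma \ref{L:bdd}(i) gives
$$
\|u\|\le\eta+\|v\|\le\eta+\|T_\eps v\|=\eta+\|f\| .
$$
Let $\eta\to0$. \qed

\bigskip

To handle the term $\B$, and for use in Section \ref{S:6}, we need an estimate with rougher data.

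\begin{prp}\label{P:rough}
Suppose that $S\subset(0,2]$ satisfies {\rm (a)}, and that $\delta:=\inf S>0$ and $\rho_0:=\inf\rho>0$. If $\lambda>0$ and $\mu,g,h\in L^1$ satisfy
$$
\lambda\mu+\sum_sJ^s(a_s\mu)=J^\delta g+h,
$$
then $\|\mu\|\le2\rho_0^{-1}\|g\|+\lambda^{-1}\|h\|$.
\end{prp}

\pf We may assume $\delta\in S$, by putting $a_\delta=0$ otherwise. The $S_\delta$-family $u_{s-\delta}=a_s\mu$ is coherent, and
$$
Tu=g+J^{-\delta}(h-\lambda\mu)\in L^1 .
$$
Take $\eps$ and $v$ from property (A), and let $b$ be weights for $v$. Put $w=(T^b_\eps)^{-1}g$ and $y=\bar v-w$. Then $\|w\|\le\|g\|$ and $T^b_\eps y=J^{-\delta}(h-\lambda\mu)$. Apply $J^\delta_\eps$ to this equation and add $\lambda y/\rho$ to both sides:
$$
\frac{\lambda y}\rho+\sum_{s\in S}J^s_\eps(b_{s-\delta}\,y)=M^\delta_\eps h+\lambda\Big(\frac{\bar v}\rho-M^\delta_\eps\mu\Big)-\frac{\lambda w}\rho .
$$
The left side is $T_\eps$ of a coherent family whose term of order $0$ is $\lambda y/\rho$. By Lemma \ref{L:bdd}(i),
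$$
\|\bar v/\rho\|\le\|y/\rho\|+\|w/\rho\|\le\lambda^{-1}\|h\|+\|\bar v/\rho-M^\delta_\eps\mu\|+2\rho_0^{-1}\|g\| .
$$
As $\eta\to0$, both $\bar v/\rho$ and $M_\eps^\delta\mu$ converge to $\mu$ in $L^1$. \qed

\bigskip

Consider a solution of the martingale problem for $\L$ with initial distribution $\nu$. For $\lambda>0$, its \emph{$\lambda$-occupation measure} is $\mu(A)=\E\int_0^\infty e^{-\lambda t}\1_A(X_t)\,dt$. It satisfies $\int(\lambda f-\L f)\,d\mu=\int f\,d\nu$ for all Schwartz functions $f$. By \eqref{e:K}, this \emph{forward equation} can be written as
\begin{equation}\label{e:fwd}
\lambda\mu+\sum_sJ^s(a_s\mu)=\nu+\sum_sK_s(a_s\mu).
\end{equation}
The solution is non-sticky exactly when $\mu\in L^1$.

\bigskip

\noindent{\bf Proof of Theorem \ref{T:uniq}.} Take two non-sticky solutions with the same initial distribution, and let $\mu\in L^1$ be the difference of their $\lambda$-occupation measures.

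Suppose first that $\B=0$. Then $\mu$ solves \eqref{e:fwd} with $\nu=0$. Theorem \ref{T:L1}, applied to $u_0=\lambda\mu$ and $u_s=a_s\mu$, gives
\begin{equation}\label{e:zero}
\int(\lambda+\rho)|\mu|\le\sum_s\|K_s(a_s\mu)\|\le\int\rho|\mu| .
\end{equation}
Hence $\mu=0$.

Now let $\B$ satisfy \eqref{e:B}, and put $\delta=\inf S$. The functional $f\mapsto\int\B(J^{-\beta}f)\,\mu\,dx$ is bounded for the supremum norm. So it is given by a signed measure $m$ with $\|m\|\le C\|\mu\|$, and
$$
\lambda\mu+\sum_sJ^s(a_s\mu)=J^\beta m+\sum_sK_s(a_s\mu).
$$
For $r>0$, write $J^\beta m=J^\delta g+J^\beta e^{r\Delta}m$ with $g=(G_{\delta-\beta}-e^{r\Delta}G_{\delta-\beta})*m$. Proposition \ref{P:rough} gives
$$
\|\mu\|\le\Big(C\rho_0^{-1}\|G_{\delta-\beta}-e^{r\Delta}G_{\delta-\beta}\|+\lambda^{-1}\big(C_r+\|\rho\|_\infty\big)\Big)\|\mu\| ,
$$
where $C_r$ does not depend on $\lambda$. Choosing $r$ small, we see that $\mu=0$ for all large $\lambda$.

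In both cases, uniqueness of Laplace transforms and right continuity show that the two solutions have the same one-dimensional distributions. Suppose that a non-sticky solution is reweighted by a bounded probability density measurable with respect to the past up to time $t$, and then shifted by $t$. The result is again a non-sticky solution. So the usual induction, as in the proof of \cite[Theorem 4.4.2]{EK}, shows that all finite-dimensional distributions agree. \qed

\section{Increasing sequences of orders}\label{S:4}

In this section we prove Theorem \ref{T:non}. The idea is that an error left in the forward equation at order $s_k$ can be absorbed by a small positive term of order $s_{k+1}$.

Fix $0<s_1<s_2<\cdots<2$ and put $A_k=I+\Lambda^{s_k}$. We identify $\mathbb Z^d$-periodic functions with functions on the torus $\T=\R^d/\mathbb Z^d$.

For $m\ge1$, let $\Gamma_m$ be the set of $x\in\R^d$ for which the fractional part of $2^{m^2}x_1$ is less than $2^{-m-1}$. These sets depend on disjoint blocks of binary digits of $x_1$. The sets
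$$
\Gamma_m'=\Gamma_m\setminus\bigcup_{l>m}\Gamma_l
$$
are disjoint. Moreover $\Gamma_m'$ occupies the same proportion
$$
\theta_m=2^{-m-1}\prod_{l>m}(1-2^{-l-1})\ge2^{-m-2}
$$
of every dyadic cube of side $2^{-m^2}$. Choose a map $\pi:\mathbb N\to\mathbb N$ that takes every value infinitely often. Define
$$
\alpha=s_{\pi(m)}\ \hbox{ on }\Gamma'_m,\qquad\alpha=s_1\ \hbox{ elsewhere},
$$
and let $E_k=\{\alpha=s_k\}$.

\begin{lem}\label{L:iter}
Let $k\ge1$, let $w$ be a continuous function on $\T$, and let $0<\eta<\min w$. There are a bounded function $u\ge0$ on $\T$ vanishing off $E_k$, and a continuous function $w'$ on $\T$, such that
$$
A_kw=A_ku+A_{k+1}w',\qquad\int_\T u=\int_\T w-\eta,\qquad\frac\eta2\le w'\le2\eta .
$$
\end{lem}

\pf By \eqref{e:K}, the operators
$$
A_{k+1}^{-1}J^{s_{k+1}}=I+A_{k+1}^{-1}(K_{s_{k+1}}-I),\qquad A_kJ^{-s_k}=I+(I-K_{s_k})J^{-s_k}
$$
are finite signed measures. So $H:=A_{k+1}^{-1}A_k$ is the convolution of $G_{s_{k+1}-s_k}$ with a finite signed measure. Thus $H\in L^1$ and $\int H=1$. By \eqref{e:mod}, $\|H(\cdot+y)-H\|\le C|y|^\vartheta$ for some $\vartheta>0$.

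Take $m$ with $\pi(m)=k$. Let $w_m$ be the function obtained by averaging $w$ over each dyadic cube of side $2^{-m^2}$. Put
$$
\chi=\theta_m^{-1}\1_{\Gamma'_m},\qquad u=(w_m-\eta)\chi,\qquad w'=H*(w-u).
$$
The two equalities in the lemma are clear, and $w'$ is continuous. Moreover,
$$
w'-\eta=H*(w-w_m)+H*g,\qquad\hbox{where } g=(w_m-\eta)(1-\chi).
$$
The first term tends to $0$ uniformly as $m\to\infty$. The function $g$ is bounded by $C2^m$ and has mean zero on each of the cubes. In the integral $\int H(x-y)g(y)\,dy$ we may therefore subtract from $H(x-\cdot)$ its mean on each cube. This gives
$$
\|H*g\|_\infty\le C2^m\sup_{|y|\le\sqrt d\,2^{-m^2}}\|H(\cdot+y)-H\|\le C2^{m-\vartheta m^2}.
$$
It remains to take $m$ large. \qed

\begin{lem}\label{L:super}
Let $x\in\R^d$. Suppose that $u_k\ge0$ vanishes off $E_k$, that $\mu=\sum_ku_k\in L^1(\T)$, and that $\sum_kA_ku_k=\delta_x$ in the sense of distributions on $\T$. Then the martingale problem for $\L=\Delta^{\alpha(\cdot)/2}$ has a solution starting from $x$ whose $1$-occupation measure, projected to $\T$, is $\mu$. In particular this solution is non-sticky.
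\end{lem}

\pf In this proof $\|\cdot\|$ is the norm of $L^1(\T)$. By the binomial series, the operator $-\Lambda^sM^s_\eps=-\eps^{-s/2}(I-M^2_\eps)^{s/2}$ generates a compound Poisson process. Put
$$
u^\eps_k=M_\eps^{2-s_k}u_k,\qquad\mu^\eps=\sum_ku_k^\eps,\qquad a_k^\eps=\frac{u^\eps_k}{\mu^\eps},\qquad \L_\eps=-\sum_ka^\eps_k\,\Lambda^{s_k}M_\eps^{s_k}.
$$
Here $0<\mu^\eps<\infty$ a.e., and on the remaining null set we let $a_k^\eps=\1_{\{k=1\}}$. Then $\L_\eps$ is the bounded generator of a pure jump Markov process on $\R^d$ with periodic coefficients. Let $\P^\eps$ be the law of this process with initial distribution $M^2_\eps\delta_x$. The projection of its $1$-occupation measure to $\T$ is
$$
m^\eps=(I-\L_\eps^*)^{-1}M_\eps^2\delta_x ,
$$
and $(I-\L^*_\eps)^{-1}$ is a contraction of $L^1(\T)$. On the other hand, by hypothesis,
$$
(I-\L^*_\eps)\mu^\eps=\mu^\eps+M^2_\eps\sum_k\Lambda^{s_k}u_k=M^2_\eps\delta_x+\mu^\eps-M^2_\eps\mu .
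$$
So $\|m^\eps-\mu^\eps\|\le\|\mu^\eps-M_\eps^2\mu\|$. Since $\sum_k\|u^\eps_k-u_k\|\to0$, we conclude that
\begin{equation}\label{e:conv}
\|m^\eps-\mu\|\to0,\qquad\sum_k\|a^\eps_km^\eps-\1_{E_k}\mu\|\to0 .
\end{equation}

For a Schwartz function $f$, the norms $\|\L_\eps f\|_\infty$ are bounded in $\eps$, and $\|\L_\eps[f(\cdot/R)]\|_\infty\le CR^{-s_1}$ for $R\ge1$. The second bound gives compact containment, and then the family $(\P^\eps)$ is tight by \cite[Theorems 3.9.1 and 3.9.4]{EK}. Let $\P$ be a limit point as $\eps\to0$. It starts from $x$, and by \eqref{e:conv} its projected $1$-occupation measure is $\mu$.

Fix a Schwartz function $f$ and $\eta>0$. Choose continuous functions $c_k$ on $\T$, only finitely many of them non-zero, such that $\sum_k\|(c_k-\1_{E_k})\mu\|<\eta$. Put $g=\sum_kc_k\Delta^{s_k/2}f$. This function is bounded and continuous. We have $\sup_k\|\Lambda^{s_k}M^{s_k}_\eps f-\Lambda^{s_k}f\|_\infty\to0$. Hence \eqref{e:conv} gives
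$$
\limsup_{\eps\to0}\E^\eps\int_0^\infty e^{-t}|\L_\eps f-g|(X_t)\,dt\le C\eta,\qquad
\E\int_0^\infty e^{-t}|\L f-g|(X_t)\,dt\le C\eta ,
$$
where $C$ depends only on $f$. So, in the martingale identity for $\P^\eps$ tested against bounded continuous functions of the past, we may replace $\L_\eps f$ by $g$, pass to the limit, and replace $g$ by $\L f$. On a fixed time interval the total error is $O(\eta)$. As $\eta$ is arbitrary, $\P$ solves the martingale problem for $\L$. \qed

\bigskip

\noindent{\bf Proof of Theorem \ref{T:non}.} Fix $x$, and choose $\infty=t_1>t_2>t_3>\cdots\to0$. Consider the process with independent increments that starts from $x$ and moves as the $s_k$-stable process during $(t_{k+1},t_k)$. Let $p(t,\cdot)$ be its density on $\T$, and put
$$
v_k=\int_{t_{k+1}}^{t_k}e^{-t}p(t,\cdot)\,dt .
$$
Each $v_k$ is continuous and strictly positive, and $\sum_k\int_\T v_k=1$. On $(t_{k+1},t_k)$ we have $\partial_t(e^{-t}p)=-A_k(e^{-t}p)$. Hence $\sum_kA_kv_k=\delta_x$.

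Let $w_1=0$. Given $w_k\ge0$, apply Lemma \ref{L:iter} to $w=v_k+w_k$ with some $\eta=\eta_k<2^{-k}\wedge\min v_k$. Call the resulting functions $u_k$ and $w_{k+1}$. Then
$$
\sum_{j\le k}A_ju_j+A_{k+1}w_{k+1}=\sum_{j\le k}A_jv_j .
$$
Integrating over $\T$ shows that $\sum_j\int_\T u_j\le1$. Since $w_{k+1}\to0$ uniformly and $s_k\le2$, we obtain $\sum_jA_ju_j=\delta_x$.

Lemma \ref{L:super} now gives a non-sticky solution starting from $x$ with
$$
\E\int_0^\infty e^{-t}\1_{E_1}(X_t)\,dt=\int_\T u_1=e^{-t_2}-\eta_1 .
$$
As $t_2$ and $\eta_1$ vary, these numbers form a dense subset of $(0,1)$. Mixtures of non-sticky solutions are non-sticky solutions, so every $\theta\in(0,1)$ is attained. \qed

\section{Time spent in null sets}\label{S:5}

After the order $\sigma$ has been lowered to $0$, the measure $a_\sigma\mu$ records where a process with the remaining higher orders is killed. The next lemma says that this killing measure cannot have a singular part at thick points.

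\begin{lem}\label{L:creep}
Suppose that $S\subset(0,2]$ satisfies {\rm (a)}. Let $\mu_s$, $s\in S$, be non-negative measures such that $\sum_s\|\mu_s\|<\infty$ and $\sum_sJ^s\mu_s$ is a finite signed measure. Let $\sigma\in S$ and let $Z$ be a Borel set. Assume that for every $s>\sigma$ the measure $\mu_s$ is absolutely continuous and $\mu_s(Z)=0$. Then $\mu_\sigma(N)=0$ for every null Borel set $N$ such that $Z$ is thick at each point of $N$.
\end{lem}

\pf Let $S'=\{s-\sigma:s\in S,\ s>\sigma\}\subset(0,2-\sigma]$, and let $u_\gamma=\mu_{\sigma+\gamma}$ for $\gamma\in S'$. Applying $J^{-\sigma}$ to $\sum_sJ^s\mu_s$, we see that
\begin{equation}\label{e:red}
\mu_\sigma+\sum_{\gamma\in S'}J^\gamma u_\gamma=J^{-\sigma}\Big(\sum_sJ^s\mu_s\Big)-\sum_{s<\sigma}J^{s-\sigma}\mu_s\ \in L^1 .
\end{equation}
If $S'$ is empty there is nothing more to prove. Otherwise $u$ is a coherent $S'$-family, and $W=Tu$ is a finite signed measure. Define
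$$
\kappa(z)=\sum_{\gamma\in S'}\A(d,-\gamma)\int_{\R^d}\frac{u_\gamma(y)}{|z-y|^{d+\gamma}}\,dy .
$$

(i) We first show that $\kappa$ is integrable on $Z$. Let $B$ be a ball. By Proposition \ref{P:A}, we may apply Lemma \ref{L:step} to $u$ with $h=-\1_{Z\cap B}$. For each $\eta$ we get $\eps<\eta$ and a coherent family $v$ with
$$
\|v-u\|\le5\eta,\qquad\|T_\eps v\|\le\|W\|+\eta,\qquad|Z\cap B\cap\{\bar v>0\}|\le3\eta .
$$
Let $\eta=2^{-j}$ and $j\to\infty$. Then $v_\gamma\to u_\gamma$ a.e.\ for each $\gamma$, and $\1_{\{\bar v\le0\}}\to1$ a.e.\ on $Z\cap B$. Lemma \ref{L:bdd}(iii), Lemma \ref{L:Q}(iii) and Fatou's lemma give
$$
\int_{Z\cap B}\sum_\gamma\big(\A(d,-\gamma)|\cdot|^{-d-\gamma}-K_\gamma\big)*u_\gamma\,dz\le\|W\| .
$$
Hence $\int_Z\kappa\le\|W\|+\|u\|<\infty$.

(ii) By \eqref{e:K} and \eqref{e:red}, there is $g\in L^1$ such that
\begin{equation}\label{e:red2}
\mu_\sigma=g+\sum_{\gamma\in S'}\Delta^{\gamma/2}u_\gamma .
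\end{equation}
By inner regularity we may assume that $N$ is compact, and that for some $\theta>0$ we have $\limsup_{r\to0}r^{-d}|Z\cap B(x,r)|>\theta$ for all $x\in N$. Let $O\supset N$ be open. By Vitali's covering lemma there are finitely many disjoint balls $B_i=B(x_i,r_i)$ such that
$$
|Z\cap B_i|\ge\theta r_i^d,\qquad B(x_i,4r_i)\subset O,\qquad N\subset\bigcup_iB(x_i,3r_i).
$$

Fix $\phi\in C_c^\infty(B(0,4))$ with $0\le\phi\le1$ and $\phi=1$ on $B(0,3)$. Then
$$
\Delta^{\gamma/2}\phi(y)\le C\A(d,-\gamma)(1+|y|)^{-d-\gamma}\qquad\hbox{for all } y\in\R^d,\ 0<\gamma\le2-\sigma ,
$$
with $C$ independent of $\gamma$. This is immediate for $|y|>5$. For $|y|\le5$, use Taylor's formula on $|z|\le1$, and bound $\phi(y+z)-\phi(y)$ by $\phi(y+z)$ on $|z|>1$. By scaling, the functions $\phi_i=\phi((\cdot-x_i)/r_i)$ satisfy
$$
\Delta^{\gamma/2}\phi_i(y)\le\frac{C\A(d,-\gamma)\,r_i^d}{(r_i+|y-x_i|)^{d+\gamma}}\le\frac C\theta\int_{Z\cap B_i}\frac{\A(d,-\gamma)}{|z-y|^{d+\gamma}}\,dz .
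$$

Put $\Phi=1-\exp(-\sum_i\phi_i)\in C_c^\infty(O)$. By concavity, $\Delta^{\gamma/2}\Phi\le\sum_i(\Delta^{\gamma/2}\phi_i)^+$. Also $\Phi\ge1/2$ on $N$. Testing \eqref{e:red2} with $\Phi$, and using that the balls $B_i$ are disjoint, we get
$$
\frac12\,\mu_\sigma(N)\le\int_O|g|\,dz+\frac C\theta\int_{O\cap Z}\kappa\,dz .
$$
By (i), the right side tends to $0$ as $|O|\to0$. \qed

\bigskip

\noindent{\bf Proof of Theorem \ref{T:thick}.} Let $\mu$ be the $1$-occupation measure of a solution, and put $\mu_s=a_s\mu$. By \eqref{e:fwd}, $\sum_sJ^s\mu_s$ is a finite signed measure. Suppose that some $\mu_s$ is not absolutely continuous, and let $\sigma$ be the largest such $s$.

The singular part of $\mu$ gives no mass to $\{\alpha>\sigma\}$, and $a_\sigma=0$ on $\{\alpha<\sigma\}$. So $\mu_\sigma(N)>0$ for some null set $N\subset\{\alpha=\sigma\}$. By \eqref{e:thick}, this contradicts Lemma \ref{L:creep} with $Z=\{\alpha\le\sigma\}$.

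Thus $\rho\mu$ is absolutely continuous, and so is $\mu$. The last assertion follows from Theorem \ref{T:uniq}. \qed

\bigskip

\noindent{\bf Proof of Theorem \ref{T:main}.} Assume (a), and let $\alpha:\R^d\to S$ be Borel. Let $N$ be the set of $x$ at which $\{\alpha\le\alpha(x)\}$ is not thick. Since $S$ is countable, $N$ is a Borel set, and it is null by Lebesgue's density theorem. Put $\widetilde\alpha=\max S$ on $N$ and $\widetilde\alpha=\alpha$ elsewhere. Then $\widetilde\alpha$ satisfies \eqref{e:thick}, so (c) follows from Theorem \ref{T:thick}.

A non-sticky solution for $\alpha$ is also a solution for any function equal to $\alpha$ a.e. Hence (c) implies (b). Finally, (b) implies (a) by Theorem \ref{T:non}. \qed

\section{Feller process and transition density}\label{S:6}

In this section the hypotheses of Theorem \ref{T:exist} are in force. We write $\delta=\min S$ and $\rho_0=\inf\rho$.

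\begin{lem}\label{L:solve}
For every $\lambda>0$ and every non-negative $f\in C_c^\infty(\R^d)$ there is a non-negative $\mu\in L^1$ such that
\begin{equation}\label{e:bessel}
\lambda\mu+\sum_sJ^s(a_s\mu)=f .
\end{equation}
\end{lem}

\pf Apply Lemma \ref{L:bdd} with the weights $b_0=\lambda/(\lambda+\rho)$ and $b_s=a_s/(\lambda+\rho)$. It gives $\mu^\eps\ge0$ with
$$
\lambda\mu^\eps+\sum_sJ^s_\eps(a_s\mu^\eps)=f,\qquad\|(\lambda+\rho)\mu^\eps\|\le\|f\| .
$$
Along a sequence $\eps\to0$, the measures $\mu^\eps$ and $a_s\mu^\eps$ converge vaguely to finite measures $\mu$ and $\mu_s$. For a Schwartz function $\varphi$, the functions $J^s_\eps\varphi$ converge uniformly to $J^s\varphi$, which vanishes at infinity. Hence
$$
\lambda\mu+\sum_sJ^s\mu_s=f .
$$
It remains to show that $\mu\in L^1$ and $\mu_s=a_s\mu$.

(i) Let $x\notin F$. Take $\sigma$ and $U$ from (H1), and take $r>0$ with $B(x,2r)\subset U$. Apply $J_\eps^{-\sigma}$ to the equation for $\mu^\eps$. By Lemma \ref{L:Q}(i), the terms of order less than $\sigma$ become non-negative and can be dropped. For $s>\sigma$, the function $a_s\mu^\eps$ vanishes on $U$. So on $B(x,r)$,
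$$
a_\sigma\mu^\eps\le\|f\|_\infty+\sum_{s>\sigma}Q_\eps^{s-\sigma}*(a_s\mu^\eps)\le C ,
$$
where $C$ is independent of $\eps$ by Lemma \ref{L:Q}(iii). Thus $\mu^\eps\le C/a_\sigma\in L^1(B(x,r))$, and the convergence is weak in $L^1(B(x,r))$. Consequently, on $\R^d\setminus F$ the measure $\mu$ is absolutely continuous and $\mu_s=a_s\mu$.

(ii) Suppose that $\mu_s(F)>0$ for some $s$, and let $\sigma$ be the largest such $s$. For $s>\sigma$, the measure $\mu_s$ is absolutely continuous and gives no mass to $Z=\{\alpha\le\sigma\}$, by (i). By Lemma \ref{L:creep}, $\mu_\sigma$ does not charge the set of points of $F$ at which $Z$ is thick.

At any other point $x\in F$, the order provided by (H2) must exceed $\sigma$. So near $x$ we have $a_\sigma\le C\sum_{s>\sigma}a_s$ a.e. It follows that $\mu_\sigma\le C\sum_{s>\sigma}\mu_s$ near $x$, and $\mu_\sigma$ is absolutely continuous there. Hence $\mu_\sigma(F)=0$, a contradiction.

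So $\mu_s(F)=0$ for all $s$. Since $\rho_0\mu\le\sum_s\mu_s$, we also have $\mu(F)=0$. \qed

\begin{prp}\label{P:res}
For every $\lambda>0$ and every finite signed measure $\nu$, the forward equation \eqref{e:fwd} has a unique solution $R_\lambda\nu$ in $L^1$. The map $R_\lambda$ is linear and positive, $\lambda\int R_\lambda\nu=\nu(\R^d)$, and
\begin{equation}\label{e:Rbound}
\|R_\lambda\nu\|\le C_\lambda\|J^{-\delta}\nu\| .
\end{equation}
\end{prp}

\pf Uniqueness is \eqref{e:zero}. Write $Vf$ for the solution of \eqref{e:bessel}. Proposition \ref{P:rough} with $h=0$ gives
$$
\|Vf-Vf'\|\le2\rho_0^{-1}\|J^{-\delta}(f-f')\| .
$$
Every finite non-negative measure is a limit of non-negative functions in $C_c^\infty(\R^d)$ for the norm $\|J^{-\delta}\cdot\|$. So $V$ extends to a positive linear map from finite signed measures to $L^1$, which obeys the same bound and solves \eqref{e:bessel} with $\nu$ in place of $f$.

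Evaluating Fourier transforms at the origin gives $\int(\lambda+\rho)V\nu=\nu(\R^d)$. Put $K\mu=\sum_sK_s(a_s\mu)$. Then $KV$ is a positive operator on finite signed measures, of norm at most $\|\rho\|_\infty/(\lambda+\|\rho\|_\infty)<1$. The operator
$$
R_\lambda=\sum_{k\ge0}(VK)^kV=V\sum_{k\ge0}(KV)^k
$$
is therefore well defined and positive, and it solves \eqref{e:fwd}. The formula for its integral follows from \eqref{e:fwd} at the origin in Fourier space. In particular $\|R_\lambda\nu\|\le\|\nu\|/\lambda$. Now \eqref{e:Rbound} follows from $R_\lambda\nu=V\nu+R_\lambda KV\nu$. \qed

\bigskip

\noindent{\bf Proof of Theorem \ref{T:exist}.} (i) We first construct the process. For a bounded Borel function $f$, put
$$
U_\lambda f(x)=\int_{\R^d}f\,R_\lambda\delta_x\,dy .
$$
Then $\lambda U_\lambda$ is a Markov kernel. By \eqref{e:Rbound} and \eqref{e:mod},
$$
|U_\lambda f(x)-U_\lambda f(x')|\le C\|f\|_\infty|x-x'|^\vartheta\qquad\hbox{for } 0<\vartheta<1\wedge\delta .
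$$
Uniqueness in Proposition \ref{P:res} gives $R_\lambda\nu=\int R_\lambda\delta_x\,\nu(dx)$ and $R_\lambda-R_{\lambda'}=(\lambda'-\lambda)R_\lambda R_{\lambda'}$. So $(U_\lambda)$ satisfies the resolvent equation. The forward equation says that
\begin{equation}\label{e:UL}
U_\lambda(\lambda f-\L f)=f\qquad\hbox{for Schwartz functions } f .
\end{equation}

Apply \eqref{e:UL} to $f=\varphi((\cdot-x)/R)$ with $R\ge1$, where $\varphi\in C_c^\infty(B(0,1))$ and $0\le\varphi\le1=\varphi(0)$. It shows that
$$
\lambda U_\lambda\1_{B(x,R)^c}(x)\le CR^{-\delta}/\lambda .
$$
Hence $U_\lambda$ preserves the space $C_\infty(\R^d)$ of continuous functions vanishing at infinity. Also by \eqref{e:UL}, $\|\lambda U_\lambda f-f\|_\infty\le\|\L f\|_\infty/\lambda$ for Schwartz functions $f$. By the Hille--Yosida theorem, $(U_\lambda)$ is the resolvent of a conservative Feller process $(X,\P_x)$.

By \eqref{e:UL} and the Markov property, $e^{-\lambda t}f(X_t)+\int_0^te^{-\lambda u}(\lambda f-\L f)(X_u)\,du$ is a $\P_x$-martingale. So $\P_x$ solves the martingale problem. It is non-sticky because $R_\lambda\delta_x\in L^1$, and it is the only non-sticky solution by Theorem \ref{T:uniq}.

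(ii) We next prove that the transition function is absolutely continuous. Fix $t>0$ and a null Borel set $N$, and put $h(u,y)=\P_y(X_u\in N)$. Since $U_1\1_N=0$, we have $h(u,y)=0$ for a.e.\ $(u,y)$.

As $X$ solves the martingale problem, its jump measure has compensator $j(X_u,z)\,dz\,du$, where
$$
j(y,z)=\sum_{s<2}a_s(y)\A(d,-s)|z|^{-d-s};
$$
see \cite[Theorem II.2.42]{JS}. Let $\tau_r$ be the time of the first jump of size greater than $r$. By the strong Markov property,
$$
\P_x(X_t\in N,\ \tau_r\le t)\le\E_x\int_0^t\int_{|z|>r}h(t-u,X_u+z)\,j(X_u,z)\,dz\,du=0 ,
$$
because $h(t-u,\cdot)=0$ a.e.\ for a.e.\ $u$. So it suffices to consider paths with no jump in $(0,t]$.

Let
$$
\zeta=\inf\Big\{u:\ \int_0^u\sum_{s<2}a_s(X_v)\,dv>0\Big\}.
$$
We have $\E_x\int_0^{t\wedge\tau_r}\int_{|z|>r}j(X_u,z)\,dz\,du\le1$ for every $r$. On the event that $\zeta<t$ and there is no jump in $(0,t]$, the double integral increases to $\infty$ as $r\to0$. So this event has probability zero. If $2\notin S$, then $\zeta=0$ and the proof is complete.

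Suppose that $2\in S$. Up to time $\zeta$, the process $X$ is a continuous martingale with $\langle X^i,X^l\rangle_u=2\delta_{il}\int_0^u\rho(X_v)\,dv$. On an enlarged probability space it therefore agrees up to $\zeta$ with the time change $\widetilde X$ of a Brownian motion that has generator $\rho\Delta$. The process $\widetilde X$ is symmetric with respect to $\rho^{-1}dx$, and its resolvent is absolutely continuous from every starting point. By \cite[Theorem 4.2.4]{FOT}, so is its transition function. Hence $\P_x(X_t\in N,\ \zeta\ge t)=0$. This proves that $\P_x(X_t\in N)=0$. \qed

\bigskip

\noindent{\bf Proof of Corollaries \ref{C:sde} and \ref{C:piece}.} The first assertion of Corollary \ref{C:sde} is Theorem \ref{T:uniq} for a finite set $S$. In the second, the order is $\alpha_1$ on $Z$ and $\alpha_2$ elsewhere, so \eqref{e:thick} holds. Conditions (H1) and (H2) hold with $F=\partial Z$, taking $\sigma=\alpha_1$ in (H2).

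In Corollary \ref{C:piece}, condition \eqref{e:thick} is clear from the hypotheses. Conditions (H1) and (H2) hold with $F=\R^d\setminus\bigcup_jD_j$, taking $\sigma=\min\{\alpha_j:x\in\partial D_j\}$ in (H2).

In both cases the conclusion follows from Theorems \ref{T:thick} and \ref{T:exist}. \qed

\end{document}
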